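\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline\alpha}
\newcommand{\up}{\underline p}
\newcommand{\uT}{\underline T}
\newcommand{\upi}{\underline\pi}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{Prey-predator dynamics with general interaction times:\\ averaging under a first moment, and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the individual based model of Bansaye and Cloez, in which about $K_2$ predators alternately search for and handle prey during non-exponential times, among $K_1\gg K_2$ prey. We prove convergence to their limiting ODE under a first moment condition. For rates that are monotone in the prey density, this condition is just the finiteness of the mean times. We then show that the age structure converges in the Skorokhod space, away from time $0$, if and only if $\log K_1=o(K_2)$. For bounded smooth rates, we prove a functional central limit theorem which holds for all $K_1\gg K_2$ and allows times with infinite variance. Under a second moment condition we also compute the bias, of order $K_2/K_1$, and the contribution of the variance of the interaction times.
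\end{abstract}

\tableofcontents

\section{Introduction}

A functional response gives the rate at which a predator feeds as a function of the prey density. Its derivation from individual behaviour usually relies on exponential searching and handling times \cite{DS}. The model is then a finite dimensional Markov chain with two time scales, and both averaging and Gaussian fluctuations are well understood \cite{K92,KKP}.

Billiard, Bansaye and Chazottes \cite{BBC} used renewal theory to treat general times at a given prey density, and the resulting variability is now used for inference \cite{BBD}. Bansaye and Cloez \cite{BC} coupled these renewal processes to the demography of both species. They derived a limiting dynamical system by combining occupation measures \cite{K92} with a fast age structure, as in \cite{MT}. Their theorem is the closest earlier result, and we know of no later improvement of it. Recent averaging results such as \cite{Kag} concern an ODE which does not act on its fast environment, whereas here the coupling goes both ways.

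The model is as follows. At prey density $x$, a predator searches during a time $T_S(x)$, catches a prey, handles it during a time $T_M(x)$, and starts again. Its birth and death rates depend on its status and on its \emph{age}, which is the time spent in the current status. There are about $K_1$ prey and $K_2$ predators, and interactions are faster than births and deaths by a factor $\lambda=K_1/K_2\to\infty$. Theorem 3.4 of \cite{BC} states that the two densities converge to the solution $z=(x,y)$ of
\begin{equation}\label{ode}
z'=G(z),\qquad G(x,y)=\big(bx-y\phi(x),\ y\psi(x)\big).
\end{equation}
Here $b$ is the growth rate of the prey, $\phi(x)=1/\E[T_S(x)+T_M(x)]$, and $\psi(x)$ is the growth rate of the predators averaged over a cycle. The theorem also gives the limit of the age structure after integration in time.

The integrability assumption of \cite{BC} forces the times to have a finite variance. Two questions are left open there: the convergence of the age structure in the Skorokhod space, and the fluctuations around \eqref{ode}. (We refer throughout to the arXiv version of March 2021.) Our results are the following.
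\begin{itemize}
\item The limit \eqref{ode} holds under a first moment condition (Theorem \ref{thm:lln}). For monotone rates this condition reads $\E T_r(x)<\infty$, which is needed to define $\psi$. Without monotonicity, even uniform exponential tails of the $T_r(x)$ are not enough (Proposition \ref{prop:counter}).
\item The age structure converges in the Skorokhod space on $[t_0,T]$, $t_0>0$, if and only if $\log K_1=o(K_2)$ (Theorem \ref{thm:skor}).
\item For bounded smooth rates, the fluctuations around a deterministic path are Gaussian of order $K_2^{-1/2}$, whatever the relative size of $K_1$ and $K_2$ (Theorem \ref{thm:clt}). The variance of the times may be infinite.
\item Under a second moment condition, the densities deviate from \eqref{ode} by this Gaussian term plus an explicit bias of order $K_2/K_1$. The variance of the times enters the bias and a smaller noise, of order $K_1^{-1/2}$ (Theorem \ref{thm:exp} and Corollary \ref{cor}).
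\end{itemize}

For averaging, we freeze the prey density on short windows, in the spirit of Khasminskii, and couple the predators with independent renewal processes. Theorem \ref{thm:exp} uses a Poisson equation, as in \cite{KKP} and as suggested in \cite{BC}. When the variance is infinite, the solution of this equation is not integrable. Theorem \ref{thm:clt} rests instead on an estimate for a slowly varying renewal equation, which we obtain from the Paley--Wiener theorem, a classical tool in renewal theory.

Section \ref{se:model} defines the model and controls the ages. Section \ref{se:av} deals with averaging and Section \ref{se:fl} with fluctuations. Section \ref{se:ex} contains examples and comments.

\medskip\noindent\textbf{Notation.} The state space of a predator is $\X=\{S,M\}\times[0,a_\infty)$, with $a_\infty\in(0,\infty]$. For $\zeta=(r,a)$ we write $f(\zeta)=f_r(a)$ and $Df(\zeta)=f(\bar r,0)-f(\zeta)$, where $\bar r$ is the other status. We put $o=(M,0)$ and $\one_S=\one_{\{r=S\}}$. The space $\mathfrak M(\X)$ of finite measures carries the narrow topology. The symbol $\|\cdot\|$ is the supremum norm for functions and the total variation norm for measures, and $(e_1,e_2)$ is the canonical basis of $\R^2$. The horizon $T$ is fixed. Limits are taken along a sequence $K=(K_1,K_2)$ with $K_2\to\infty$ and $\lambda\to\infty$. Constants do not depend on $K$, and we often omit the superscript $K$.

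\section{The individual based model}\label{se:model}

\subsection{Construction and assumptions}

We work on the time scale of births and deaths. Let $\Xi^K_t$ be the number of prey divided by $K_1$, and let $\zeta_i(t)$ be the state of predator $i$. Summing over living predators, set
\[
\Y^K_t=\frac1{K_2}\sum_i\delta_{\zeta_i(t)},\qquad Y^K_t=\langle\Y_t^K,1\rangle,\qquad Z^K=(\Xi^K,Y^K).
\]
The dynamics are those of \cite[Section 3.1]{BC}.
\begin{itemize}
\item Ages increase at speed $\lambda$.
\item A predator in state $\zeta=(r,a)$ jumps to $(\bar r,0)$ at rate $\lambda\alpha(\zeta,\Xi_t)$. If $r=S$, one prey is removed.
\item It gives birth at rate $\gamma(\zeta)$ to a predator in state $o$, and it dies at rate $\beta(\zeta)$.
\item Each prey gives birth at rate $\gamma_0$ and dies at rate $\beta_0$.
\end{itemize}
We put $b=\gamma_0-\beta_0$ and $\ell=\gamma-\beta$. Predators keep their number for life. Predator $i$ changes status at those atoms $(s,v)$ of a Poisson measure $\mathcal N^i$, of intensity $\lambda\,ds\,dv$ on $\R_+^2$, for which $v\le\alpha(\zeta_i(s-),\Xi_{s-})$. Births and deaths are obtained by thinning further Poisson measures. All these measures are independent, and they generate the filtration $(\mathcal F_t)$. The process is built event by event and is stopped if the prey die out. A \emph{phase} is a maximal period spent by one predator in one status.

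\begin{assumption}\label{A1}
The rates are Borel and non-negative, and $\gamma,\beta$ are bounded. Moreover:
\begin{itemize}
\item[(a)] For every $x>0$, the function $\alpha_r(\cdot,x)$ is locally integrable on $[0,a_\infty)$, and
\[
\omega_\eta(\zeta,x)=\sup_{|x'-x|\le\eta}|\alpha(\zeta,x')-\alpha(\zeta,x)|
\]
tends to $0$ in $L^1_{\rm loc}([0,a_\infty))$ as $\eta\to0$, for each $r$.
\item[(b)] For every compact interval $I\subset(0,\infty)$, the function $\ua_r=\inf_{x\in I}\alpha_r(\cdot,x)$ is the hazard rate of a random variable $\uT_r<a_\infty$ with $\E\uT_r<\infty$.
\end{itemize}
\end{assumption}

Let $T_r(x)$ have hazard rate $\alpha_r(\cdot,x)$, with $T_S(x)$ and $T_M(x)$ independent. Write $p_r(a,x)=\P(T_r(x)>a)$, $\up_r(a)=\P(\uT_r>a)$ and $\up=\up_S\vee\up_M$. Define
\[
\phi(x)=\frac1{\E[T_S(x)+T_M(x)]},\qquad \pi_x(\{r\},da)=\phi(x)p_r(a,x)\,da,\qquad \psi(x)=\pi_x(\ell).
\]
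The probability $\pi_x$ is invariant for the generator $L_xf=\partial_af+\alpha(\cdot,x)Df$. By dominated convergence, $x\mapsto\pi_x$ is continuous in total variation, and $\phi,\psi$ are continuous. By compactness, $\bar\alpha=\max_r\sup_{x\in I}\alpha_r(\cdot,x)$ is locally integrable.

\begin{assumption}\label{A2}
The initial states are deterministic, $Z^K_0\to z_0\in(0,\infty)^2$, and the measures $\Y_0^K$ are tight on $\X$. Equation \eqref{ode} has a solution $z:[0,T]\to(0,\infty)^2$ starting from $z_0$, and it has no other such solution on any $[0,t]$, $t\le T$.
\end{assumption}

\noindent\textbf{Truncation.} Fix a compact interval $I\subset(0,\infty)$ whose interior contains $x([0,T])$, and let $R=y_0e^{\|\gamma\|T}+1$. In all proofs we use a truncated model. The prey density is replaced by its projection on $I$ in every rate, and likewise in $\pi_x$ and $G$. Births of predators are suppressed when they would bring the number of predators that have ever lived above $RK_2$. The truncated ODE still has $z$ as its only solution.

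By comparison with a Yule process, the cap $RK_2$ is reached before $T$ with vanishing probability. Let $\Omega_K$ be the event that it is not reached and that $\Xi$ stays in $I$ on $[0,T]$. The two models coincide on $\Omega_K$. Theorem \ref{thm:lln} for the truncated model gives $\P(\Omega_K)\to1$, so all our results transfer to the original model.

\subsection{First estimates}

Let $N(J)$ be the number of phases that begin, by a birth or a change of status, in the time interval $J$.

\begin{lem}\label{lem:count}
There are $h_0,C>0$ such that $\E\, e^{N(J)/3}\le e^{CK_2}$ whenever $|J|\le h_0/\lambda$.
\end{lem}

\begin{proof}
Choose $h_0<a_\infty$ with $\int_0^{h_0}\bar\alpha\le1/4$. Let $N'$ count the changes of status in $J$ which end a phase begun in $J$. Each predator contributes at most one more unit to $N(J)$ than to $N'$, so $N(J)\le N'+RK_2$. The compensator $\Lambda'$ of $N'$ is at most $N(J)/4$. The exponential martingale gives $\E[2^{N'}e^{-\Lambda'}]\le1$. Hence $\E\, e^{(\log2-1/4)N(J)}\le2^{RK_2}$, and $\log 2-1/4>1/3$. Applied up to the $n$-th event, this argument also shows that events do not accumulate.
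\end{proof}

In particular $\E N((0,T])\le CK_1$. By Jensen's and Markov's inequalities, there is $C_1$ such that, for intervals $J_k$ of length at most $h_0/\lambda$ and summable weights $w_k\ge0$,
\begin{equation}\label{weights}
\P\Big(\sum_kw_kN(J_k)>C_1K_2\sum_kw_k\Big)\le e^{-K_2}.
\end{equation}

We say that events indexed by $K$ and $t$ hold \emph{with overwhelming probability} if, for some $c>0$ and all large $K$, they fail with probability at most $e^{-cK_2}$, uniformly in $t$.

\begin{lem}\label{lem:slow}
Let $L,\eps>0$. With overwhelming probability, during $[t,t+L/\lambda]$ the process $\Xi$ oscillates by less than $\eps$, and at most $\eps K_2$ predators are born or die.
\end{lem}

\begin{proof}
By \eqref{weights}, there are $O(K_2)$ captures. The number of births and deaths of prey is dominated by a Poisson variable of mean $O(K_2)$. Each of these events moves $\Xi$ by $1/K_1=o(1/K_2)$. The number of births and deaths of predators is dominated by a Poisson variable of mean $O(K_2/\lambda)$.
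\end{proof}

The next lemma controls the ages at a fixed time, using only a first moment.

\begin{lem}\label{lem:age}
For every $\eps>0$ there is $A<a_\infty$ such that $\Y_t(a>A)\le\eps$ with overwhelming probability.
\end{lem}

\begin{proof}
Fix $t$. For $s\le t$, set
\[
q_s(r,a)=\one_{\{a+\lambda(t-s)>A\}}\frac{\up_r(a+\lambda(t-s))}{\up_r(a)},\qquad
\Sigma_s=\sum_{v}\up\big(A\vee\lambda(t-v)\big),
\]
where $v$ runs over the starting times of phases in $(0,s]$. Consider
\[
\Pi_s=e^{-\Sigma_s}\prod_i\big(1+q_s(\zeta_i(s))\big).
\]
During a phase, $q_s(\zeta_i(s))$ grows at the relative rate $\lambda\ua$. The phase ends at a rate at least $\lambda\ua$, and the factor of predator $i$ is then removed. The factor of a new phase is at most $e^{\Delta\Sigma_s}$. So $\Pi$ is a supermartingale, and
\[
\E\big[2^{K_2\Y_t(a>A)}e^{-\Sigma_t}\big]\le e^{K_2\langle\Y_0,q_0\rangle}.
\]
Cut $(0,t]$, backwards from $t$, into intervals $J_0,J_1,\dots$ of length $h_0/\lambda$. Then $\Sigma_t\le\sum_kw_kN(J_k)$ with $w_k=\up(A\vee kh_0)$. By \eqref{weights} and Markov's inequality, with overwhelming probability,
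\[
\Y_t(a>A)\log 2\le\langle\Y_0,q_0\rangle+C_1\sum_kw_k+\eps/4 .
\]
Since $\up$ is integrable and non-increasing, $\sum_kw_k\to0$ as $A\to a_\infty$. Moreover, for any $A_0<a_\infty$,
\[
\langle\Y_0,q_0\rangle\le\Y_0(a>A_0)+R\max_r\up_r(A)/\up_r(A_0).
\]
Choose $A_0$ by tightness, and then $A$.
\end{proof}

\section{Averaging}\label{se:av}

\subsection{Convergence of the densities and of the ages}

\begin{thm}\label{thm:lln}
Under Assumptions \ref{A1} and \ref{A2}, the following convergences hold in probability:
\begin{itemize}
\item[i)] $\sup_{t\le T}|Z^K_t-z_t|\to0$;
\item[ii)] $\langle\Y^K_t,g\rangle\to y_t\pi_{x_t}(g)$, for every $t\in(0,T]$ and every bounded Borel function $g$.
\end{itemize}
\end{thm}

Integrating ii) in time gives the convergence of occupation measures obtained in \cite{BC}. The two sets of assumptions are compared in Section \ref{se:tails}. The next theorem settles the question of pathwise convergence.

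\begin{thm}\label{thm:skor}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[i)] For $0<t_0<T$, the process $\Y^K$ converges in law in $\mathbb D([t_0,T],\mathfrak M(\X))$ if and only if $\log K_1=o(K_2)$.
\item[ii)] It converges in law in $\mathbb D([0,T],\mathfrak M(\X))$ if and only if $\log K_1=o(K_2)$ and $\Y_0^K\to y_0\pi_{x_0}$.
\end{itemize}
In both cases the limit is $(y_t\pi_{x_t})_t$.
\end{thm}

\subsection{Proofs}

Fix $x\in I$, $\eta>0$, $L>0$ and a time $s$. To each predator $i$ alive at time $s$ we attach a \emph{frozen copy} $(\hat\zeta_i(u))_{u\le L}$. The copy starts from $\zeta_i(s)$, ages at speed $1$ and never dies. It changes status at those atoms $(s+u/\lambda,v)$ of $\mathcal N^i$ for which $v\le\alpha(\hat\zeta_i(u-),x)$. We call predator $i$ \emph{reliable} if no atom with $0<u\le L$ satisfies
\[
|v-\alpha(\hat\zeta_i(u-),x)|\le\omega_\eta(\hat\zeta_i(u-),x).
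\]
Given $\mathcal F_s$, the pairs formed by a copy and its reliability are independent, and each copy follows the semigroup $P^x$ of $L_x$. If the projection of $\Xi$ on $I$ stays within $\eta$ of $x$ during $[s,s+L/\lambda]$, then a reliable predator coincides with its copy on this window, as long as it lives.

\begin{lem}\label{lem:copy}
Let $x\in I$ and $A<a_\infty$. Uniformly over starting states $\zeta$ of age at most $A$:
\begin{itemize}
\item[i)] $\|P^x_L(\zeta,\cdot)-\pi_x\|\to0$ as $L\to\infty$;
\item[ii)] for fixed $L$, the probability of being reliable tends to $1$ as $\eta\to0$.
\end{itemize}
\end{lem}

\begin{proof}
A regenerative process whose cycle length has a density and a finite mean converges in total variation to its stationary law \cite[Corollary VI.1.4]{Asm}. This gives i) from $(S,0)$ and $(M,0)$. From $\zeta$, the first change of status occurs after time $u$ with probability at most $p_r(u,x)/p_r(A,x)$, which gives the uniformity.

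For ii), let $n_L<\infty$ bound the mean number of phases of a copy, whatever its starting state, and let $A<A'<a_\infty$. The age of the copy exceeds $A'$ at some time with probability at most $n_L\max_rp_r(A',x)/p_r(A,x)$. The mean number of forbidden atoms met at ages below $A'$ is at most $2n_L\sum_r\int_0^{A'}\omega_\eta((r,a),x)\,da$. Let $\eta\to0$ and then $A'\to a_\infty$.
\end{proof}

\begin{prop}\label{prop:loc}
For every $\eps>0$ there is $L$ such that, for every Borel function $g$ with $|g|\le1$,
\[
|\langle\Y_t,g\rangle-Y_t\pi_{\Xi_t}(g)|\le\eps
\]
with overwhelming probability, for $t\in[L/\lambda,T]$.
\end{prop}

\begin{proof}
Take $A$ from Lemma \ref{lem:age}. For each $x\in I$, choose $L_x$ and then $\eta_x$ so that the two errors in Lemma \ref{lem:copy} are at most $\eps$, and so that $\|\pi_{x'}-\pi_x\|\le\eps$ for $|x'-x|\le\eta_x$. Cover $I$ by finitely many intervals $(x-\eta_x/2,x+\eta_x/2)$, and let $L$ be the largest of the corresponding $L_x$.

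Fix one of these points $x$, and start frozen copies at time $s=t-L_x/\lambda$. Apply Hoeffding's inequality given $\mathcal F_s$, and Lemma \ref{lem:age}. With overwhelming probability, at most $(R+2)\eps K_2$ predators are unreliable, and
\[
\Big|\frac1{K_2}\sum_ig(\hat\zeta_i(L_x))-Y_s\pi_x(g)\Big|\le\eps+\langle\Y_s,|P^x_{L_x}g-\pi_x(g)|\rangle\le(R+3)\eps .
\]
By Lemma \ref{lem:slow}, we may also assume that $\Xi$ oscillates by less than $\eta_x/2$ on $[s,t]$, and that at most $\eps K_2$ predators are born or die. If the projection of $\Xi_t$ lies within $\eta_x/2$ of $x$, the coupling then gives $|\langle\Y_t,g\rangle-Y_t\pi_{\Xi_t}(g)|\le C\eps$, where $C$ depends only on $R$. A union bound over the finite cover concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By Proposition \ref{prop:loc}, for every bounded Borel function $g$,
\begin{equation}\label{L1}
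\E\int_0^T|\langle\Y_s,g\rangle-Y_s\pi_{\Xi_s}(g)|\,ds\to0 .
\end{equation}
The martingales associated with births and deaths have brackets $O(1/K_2)$. So \eqref{L1} with $g=\ell$ shows that $Y_t-Y_0-\int_0^tY_s\psi(\Xi_s)\,ds\to0$, uniformly in probability.

Let $K_1C_t$ be the number of captures before time $t$. Since $\alpha$ is not bounded, we count captures through the handling phases that they start. Let $g_h=h^{-1}\one_{\{M\}\times[0,h)}$. A handling phase whose age runs through all of $[0,h)$ during $[0,t]$ contributes exactly $1/K_1$ to $\int_0^t\langle\Y_s,g_h\rangle ds$, and any other handling phase contributes less. At most $4RK_2$ phases are present at time $0$, begin with a birth, end with a death, or are unfinished at time $t$. Therefore
\[
\sup_{t\le T}\Big|C_t-\int_0^t\langle\Y_s,g_h\rangle\,ds\Big|\le\frac{N_h+4RK_2}{K_1},
\]
where $N_h$ counts the phases begun in $(0,T]$ that end by a change of status before age $h$. We have $\E N_h\le CK_1\int_0^h\bar\alpha$. Also $\pi_x(g_h)\to\phi(x)$ uniformly on $I$ as $h\to0$. Using \eqref{L1} and then letting $h\to0$, we get $C_t-\int_0^tY_s\phi(\Xi_s)\,ds\to0$, uniformly in probability.

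We have shown that $\sup_{t\le T}|Z_t-Z_0-\int_0^tG(Z_s)\,ds|\to0$ in probability. The truncated field $G$ is bounded and continuous on $\R\times[0,R]$. By the Arzel\`a--Ascoli theorem and uniqueness, such approximate solutions converge uniformly to $z$. This proves i), and ii) follows from Proposition \ref{prop:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skor}]
By Theorem \ref{thm:lln} and right-continuity, the only possible limit is $(y_t\pi_{x_t})_t$. It is deterministic and continuous. So convergence in law is equivalent to the uniform convergence in probability of $\langle\Y_t,g\rangle$ for each bounded Lipschitz function $g$. In case ii), this forces $\Y_0^K\to y_0\pi_{x_0}$. Note also that $\log K_1=o(K_2)$ is equivalent to $\log\lambda=o(K_2)$.

\emph{Sufficiency.} Fix $h>0$ and let $s_k=(kh/\lambda)\wedge T$. Let $\chi_h$ be a continuous function of the age with $\one_{[0,h]}\le\chi_h\le\one_{[0,2h]}$. A predator whose age exceeds $h$ at time $s_k$ was in the same phase during all of $[s_{k-1},s_k]$. Hence, for $t$ in this interval,
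\[
|\langle\Y_t-\Y_{s_k},g\rangle|\le Rh\,\mathrm{Lip}(g)+\|g\|\big(2\langle\Y_{s_k},\chi_h\rangle+|Y_t-Y_{s_k}|\big).
\]
Since $\pi_x(\chi_h)\le4h\phi(x)$, it is enough to prove that $\langle\Y_{s_k},f\rangle$ converges uniformly in $k$, for $f=g$ and $f=\chi_h$. There are $O(\lambda)=e^{o(K_2)}$ points $s_k$. So Proposition \ref{prop:loc} and a union bound handle all $s_k\ge L/\lambda$, which proves sufficiency in i).

In case ii), there remain finitely many times $u/\lambda$, with $u=kh<L$. Frozen copies started at time $0$, with $x=x_0$, show that $\langle\Y_{u/\lambda},f\rangle-\langle\Y_0,P^{x_0}_uf\rangle\to0$ in probability. The function $P_u^{x_0}f$ is continuous: decompose at the first change of status and use the continuity of translations in $L^1$. Thus $\langle\Y_0,P_u^{x_0}f\rangle\to y_0\pi_{x_0}(P_u^{x_0}f)=y_0\pi_{x_0}(f)$.

\emph{Necessity.} Suppose that $\lambda\ge e^{cK_2}$ along a subsequence, for some $c>0$. Fix a time $t_1$ in the interior of the interval considered. Write $(x,y)=z_{t_1}$ and $\rho=\pi_x(\one_S)\in(0,1)$. Choose $\theta\in(0,y/2)$ with $(\rho/2)^\theta\ge e^{-c/2}$.

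Let $\eps<\min(\rho,y)/4$. Take $A$ from Lemma \ref{lem:age}, and take $L,\eta$ so that the errors in Lemma \ref{lem:copy} are at most $\eps$. For $\delta$ small enough, the following hold on $[t_1,t_1+\delta]$ with probability tending to $1$:
\begin{equation}\label{calm}
|\Xi-x|\le\eta,\qquad |Y-y|\le\eps,\qquad\text{at most $\eps K_2$ predators die.}
\end{equation}
We also require $|y_t\pi_{x_t}(\one_S)-y\rho|\le\eps$ on this interval, and we cut it into $n=\lfloor\delta\lambda/L\rfloor$ windows of length $L/\lambda$.

Call a window \emph{admissible} if it starts with at least $(y-2\eps)K_2$ predators of age at most $A$. Each window is admissible with probability tending to $1$, uniformly. By Markov's inequality, at least $n/2$ windows are admissible, with probability tending to $1$.

Start frozen copies at the beginning of each window. Call a predator \emph{favourable} if it is reliable and its copy is searching at the end of the window. Given the past, predators of age at most $A$ are favourable independently, each with probability at least $\rho-2\eps\ge\rho/2$. In an admissible window, require $\lfloor\theta K_2\rfloor$ given ones to be favourable, and apply Chebyshev's inequality to the others. With conditional probability at least $\frac12e^{-cK_2/2}$, the number of favourable predators is at least
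\[
\big(y\rho+\theta(1-\rho)-C\eps\big)K_2,
\]
where $C$ depends only on $R$. The probability that $n/2$ admissible windows all fail is at most $(1-\frac12e^{-cK_2/2})^{n/2}$, which tends to $0$. By \eqref{calm}, at the end $t$ of a successful window,
\[
\langle\Y_t,\one_S\rangle\ge y_t\pi_{x_t}(\one_S)+\theta(1-\rho)-(C+2)\eps .
\]
For small $\eps$, this rules out uniform convergence.
\end{proof}

\section{Fluctuations}\label{se:fl}

\subsection{Gaussian approximation and bias}

We now need some smoothness. Let
\[
W_r(a)=\E[\uT_r\mid\uT_r>a]=a+\frac1{\up_r(a)}\int_a^\infty\up_r,\qquad \upi(f)=\sum_r\int_0^\infty f_r(a)\up_r(a)\,da .
\]
The following assumption depends on a parameter $q\in\{1,2\}$. For usual laws, it amounts to a moment of some order larger than $1$ when $q=1$, and to a second moment when $q=2$ (see Section \ref{se:tails}).

\begin{assumption}\label{A3}
Assumptions \ref{A1} and \ref{A2} hold with $a_\infty=\infty$, and the initial ages are bounded uniformly in $K$. The rate $\alpha$ is $C^1$ in $x$. For each compact interval $I\subset(0,\infty)$, the function $\alpha^*=\sup_{x\in I}(\alpha+|\partial_x\alpha|)$ is bounded on $\X$ and satisfies $\upi(\alpha^*W^q)<\infty$.
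\end{assumption}

The functions $W_r$ are then non-decreasing and bounded away from $0$. Also $|\partial_xp_r(a,x)|\le\up_r(a)\int_0^a\alpha^*_r$, and the integral of this bound is at most $\upi(\alpha^*W)$. So $\phi$ and $\psi$ are $C^1$.

Let $\mathcal Bf=\gamma f(o)-\beta f$. The \emph{mean-field system} is the deterministic equation
\begin{equation}\label{mf}
\xi_t'=b\xi_t-\langle\nu_t,\alpha(\cdot,\xi_t)\one_S\rangle,\qquad
\frac d{dt}\langle\nu_t,f\rangle=\langle\nu_t,\lambda L_{\xi_t}f+\mathcal Bf\rangle,
\end{equation}
started from $(\Xi_0^K,\Y_0^K)$. We write $z^K=(\xi,\langle\nu,1\rangle)$. Let $w_1,w_2$ be independent Brownian motions, and let $U$ be the Gaussian process defined by
\begin{equation}\label{sde}
dU_t=G'(z_t)U_t\,dt+e_2\,\sigma_2(t)\,dw_2(t),\qquad U_0=0,\qquad\sigma_2^2(t)=y_t\pi_{x_t}(\gamma+\beta).
\end{equation}

\begin{thm}\label{thm:clt}
Suppose that Assumption \ref{A3} holds with $q=1$. Then $z^K$ is defined on $[0,T]$ for large $K$ and converges uniformly to $z$. Moreover $\sqrt{K_2}\,(Z^K-z^K)$ converges in law to $U$ in $\mathbb D([0,T],\R^2)$.
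\end{thm}

To compare $Z^K$ with $z$ itself, we introduce a corrector. Let
\[
F(\zeta,x)=\big(-\alpha(\zeta,x)\one_S,\ \ell(\zeta)\big),\qquad \bar F(x)=\pi_x(F(\cdot,x))=(-\phi(x),\psi(x)).
\]
Let $(\zeta_u)$ be the process with generator $L_x$, and let $\tau$ be the time of its first capture. Set
\[
\Theta(\zeta,x)=\E^x_\zeta\int_0^\tau\big(F(\zeta_u,x)-\bar F(x)\big)\,du .
\]
Explicitly, $\Theta(S,a)=-e_1-\Delta(S,a)$ and $\Theta(M,a)=-e_1-\Delta(M,a)-\Delta(S,0)$, where
\begin{equation}\label{Delta}
\Delta((r,a),x)=-\frac1{p_r(a,x)}\int_a^\infty\big(\phi(x),\ \ell_r(u)-\psi(x)\big)\,p_r(u,x)\,du .
\end{equation}
These formulas give
\begin{equation}\label{poisson}
\Theta(o,x)=0,\qquad L_x\Theta=\bar F-F,\qquad D\Theta-e_1\one_S=\Delta,\qquad\pi_x(\partial_x\alpha\,\Delta)=\bar F'(x).
\end{equation}
For the last identity, Fubini's theorem turns the left side into $\phi\sum_r\int(\phi,\ell_r-\psi)\,\partial_xp_r$. It then suffices to differentiate $\phi\sum_r\int p_r=1$ and $\sum_r\int(\ell_r-\psi)p_r=0$.

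\begin{thm}\label{thm:exp}
Suppose that Assumption \ref{A3} holds with $q=2$ and that $\Y_0^K$ converges to a measure $\bar\nu$. Then, with probability tending to $1$, for all $t\le T$,
\begin{equation}\label{expansion}
Z^K_t-Z^K_0-\int_0^tG(Z^K_s)\,ds=\frac{K_2}{K_1}\,\mathcal R^K_t+\Big(\frac{B_1^K(t)}{\sqrt{K_1}},\frac{B_2^K(t)}{\sqrt{K_2}}\Big),
\end{equation}
where the processes on the right have the following limits.
\begin{itemize}
\item[i)] The pair $(B_1^K,B_2^K)$ converges in law in $\mathbb D([0,T],\R^2)$ to $(\int_0^\cdot\sigma_1dw_1,\int_0^\cdot\sigma_2dw_2)$, with
\[
\sigma_1^2(t)=(\gamma_0+\beta_0)x_t+y_t\,\phi(x_t)^3\,\Var\big(T_S(x_t)+T_M(x_t)\big).
\]
\item[ii)] The process $\mathcal R^K$ converges in probability, at each $t\in(0,T]$ and in $L^1(0,T)$, to
\[
\mathcal R_t=\langle\bar\nu,\Theta(\cdot,x_0)\rangle-y_t\pi_{x_t}(\Theta(\cdot,x_t))+\int_0^ty_s\,\pi_{x_s}\big(x_s'\,\partial_x\Theta(\cdot,x_s)-\beta\,\Theta(\cdot,x_s)\big)\,ds .
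\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Suppose in addition that $Z_0^K-z_0=O(1/K_2)$. Let $\mathcal D$ solve $\mathcal D_t=\mathcal R_t+\int_0^tG'(z_s)\mathcal D_s\,ds$. There are processes $\widetilde U^K$, converging in law to $U$, such that for each $t\in(0,T]$,
\[
Z^K_t=z_t+\frac{K_2}{K_1}\,\mathcal D_t+\frac{\widetilde U^K_t}{\sqrt{K_2}}+o_\P\Big(\frac{K_2}{K_1}+\frac1{\sqrt{K_2}}\Big).
\]
If $K_1\gg K_2^{3/2}$, then $\sqrt{K_2}\,(Z^K-z)$ converges in law to $U$ in $\mathbb D([0,T],\R^2)$. This condition is necessary unless $\mathcal D$ vanishes on $(0,T]$.
\end{cor}

\subsection{Proofs}

We truncate \eqref{mf} by projecting $\xi$ on $I$ in the rates. The rates are then bounded and Lipschitz in $\xi$, so for each $K$ Picard iteration gives a unique solution on $[0,T]$. We have $\nu_t=\Y_0Q_{0,t}$, where $Q_{s,t}$ is the propagator of $\lambda L_{\xi_t}+\mathcal B$. In words, $Q_{s,t}g(\zeta)$ is the mean sum of $g$ at time $t$ over the family of one predator in state $\zeta$ at time $s$, when the prey density is prescribed to be $\xi$. In particular $\|Q_{s,t}g\|\le e^{\|\gamma\|T}\|g\|$.

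\begin{lem}\label{lem:occ}
For Borel $f\ge0$ and $t\le T$,
\[
\E\langle\Y_t,f\rangle\le C\upi(f)+C\sup_{r,\ a\ge\lambda t}f_r(a)\up_r(a),\qquad\E\int_0^T\langle\Y_s,f\rangle\,ds\le C\upi(f),
\]
and $\nu$ satisfies the same bounds. If $f(\zeta,x)$ is continuous in $x\in I$ and $\upi(\sup_x|f(\cdot,x)|)<\infty$, then
\[
\E\int_0^T\big|\langle\Y_s,f(\cdot,\Xi_s)\rangle-y_s\pi_{x_s}(f(\cdot,x_s))\big|\,ds\to0 .
\]
This remains true, in probability, if $f(\zeta,\Xi_s)$ is replaced by an average of $f(\zeta,\cdot)$ over a random interval that shrinks to $x_s$, uniformly in probability.
\end{lem}

\begin{proof}
Phases begin at a total rate at most $C\lambda K_2$, and each reaches age $a$ with conditional probability at most $\up_r(a)$. They thus contribute at most $C\upi(f)$ to $\E\langle\Y_t,f\rangle$. An initial phase in state $(r,a)$ contributes at most $C(f_r\up_r)(a+\lambda t)/K_2$, because the initial ages are bounded. This gives both bounds, and the argument for $\nu$ is the same.

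Let $f^\eta(\zeta)$ be the modulus of continuity of $f(\zeta,\cdot)$ at scale $\eta$. Then $\upi(f^\eta)\to0$ as $\eta\to0$, so the second bound allows us to replace $\Xi_s$, or the average, by $x_s$. The same bound allows us to truncate $f$, and Theorem \ref{thm:lln} ii) concludes the proof.
\end{proof}

The functions $\xi^K$ are uniformly Lipschitz. In the next two lemmas, we work along a subsequence on which they converge uniformly to some $\bar\xi$. The first lemma is the key estimate: up to a time lag $1/\lambda$, solutions of the backward equation are Lipschitz uniformly in $\lambda$.

\begin{lem}\label{lem:key}
There is $C$ such that, for large $K$ and every bounded Borel function $g$ on $[0,T]\times\X$, the function $f_s=\int_s^TQ_{s,v}g_v\,dv$ satisfies
\[
|f_s(o)-f_{s'}(o)|\le C\|g\|\big(|s-s'|+1/\lambda\big),\qquad\lambda|f_s(\zeta)-f_s(o)|\le C\|g\|W(\zeta).
\]
\end{lem}

\begin{proof}
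After time $T$, extend $f$ and $g$ by $0$ and keep $\xi$ constant. Let $\tilde g=g+\mathcal Bf$, so that $\|\tilde g\|\le C\|g\|$, and let $H(v)=\lambda f_{v/\lambda}(o)$. Under $\P_{s,\zeta}$, let $(\zeta_u)$ start from $\zeta$ and follow the generator $L_{\xi(s+u/\lambda)}$, and let $\tau$ be the time of its first capture. Duhamel's formula and the Markov property give
\begin{equation}\label{ren}
\lambda f_s(\zeta)=\E_{s,\zeta}\Big[\int_0^\tau\tilde g_{s+u/\lambda}(\zeta_u)\,du+H(\lambda s+\tau)\Big].
\end{equation}
The time $\tau$ is stochastically dominated by its analogue for the rates $\ua$, whose mean is at most $CW(\zeta)$. So the second bound of the lemma follows from the first.

Let $\mu_s$ be the law of $\tau$ under $\P_{s,o}$, and let $\mu^x$ be the law of $T_M(x)+T_S(x)$. If $s_K\to s$, the law of $(\zeta_u)$ under $\P_{s_K,\zeta}$ converges in total variation, on bounded time intervals, to its law for the generator $L_{\bar\xi_s}$. Together with the domination of $\tau$, this gives
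\begin{equation}\label{muconv}
\int(1+u)\,|\mu_{s_K}-\mu^{\bar\xi_s}|(du)\to0 .
\end{equation}

We next invert the renewal equation at a fixed density $x$. The Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS} states that if $k\in L^1(\R_+)$ has Laplace transform $\hat k(w)\ne1$ for all $w$ with $\operatorname{Re}w\ge0$, then $\delta_0-k$ has a convolution inverse which is a finite signed measure on $\R_+$. Take for $k$ the density of $\mu^x$ minus its tail function. Then
\[
1-\hat k(w)=(1-\hat\mu^x(w))(1+1/w).
\]
This equals $1/\phi(x)$ at $w=0$, and it does not vanish elsewhere in the half-plane, since $\mu^x$ has a density. The inverse $\kappa^x$ has total mass $\phi(x)$. Comparing Laplace transforms, we get $\sum_{n\ge0}(\mu^x)^{*n}=\kappa^x+\kappa^x*\mathrm{Leb}$.

Put $\rho^x(v)=H(v)-\int H(v+u)\,\mu^x(du)$. Since $H$ is bounded and has bounded support, iteration gives
\begin{equation}\label{rep}
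H(v)=\chi(v)+\int_v^\infty\chi,\qquad\text{where }\chi(v)=\int\rho^x(v+u)\,\kappa^x(du).
\end{equation}
On the other hand, \eqref{ren} with $\zeta=o$ gives
\begin{equation}\label{rho}
\rho^x(v)=\E_{v/\lambda,o}\int_0^\tau\tilde g_{(v+u)/\lambda}(\zeta_u)\,du+\int\big(H(v+u)-H(v)\big)(\mu_{v/\lambda}-\mu^x)(du).
\end{equation}

Let $\mathcal O(t)=\sup\{|H(v)-H(v')|:\ v,v'\ge\lambda t^+,\ |v-v'|\le1\}$. This function is finite and non-increasing, and $\mathcal O(T)=0$. For $v\ge\lambda t^+$ we have $|H(v+u)-H(v)|\le(1+u)\mathcal O(t)$. By \eqref{rep},
\[
\mathcal O(t)\le3\|\kappa^x\|\sup_{v\ge\lambda t^+}|\rho^x(v)| .
\]
Fix $t\in[0,T]$ and take $x=\bar\xi_t$. By \eqref{muconv}, there is $\eta>0$ such that $3\|\kappa^x\|\int(1+u)|\mu_s-\mu^x|(du)\le1/2$ for $|s-t|\le\eta$ and large $K$. Use \eqref{rho} separately for $v\le\lambda(t+\eta)$ and for $v>\lambda(t+\eta)$. We obtain
\[
\mathcal O(t-\eta)\le C\|g\|+\tfrac12\mathcal O(t-\eta)+C\,\mathcal O(t+\eta).
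\]
Finitely many intervals $(t-\eta,t+\eta)$ cover $[0,T]$. Going backwards from $T$, we get $\mathcal O(0)\le C\|g\|$, which proves the first bound.
\end{proof}

For $s\le t$, define the $\R^2$-valued functions
\[
f^t_s=\int_s^tQ_{s,v}F(\cdot,\xi_v)\,dv,\qquad\bar f^t_s=\int_s^t e^{\int_s^v\psi(\bar\xi_w)dw}\,\bar F(\bar\xi_v)\,dv .
\]

\begin{lem}\label{lem:lim}
For each $\zeta$, we have $f^t_s(\zeta)\to\bar f^t_s$ uniformly in $0\le s\le t\le T$, and the convergence is uniform over bounded ages. For each $\zeta$ and $\eps>0$, uniformly in $t-s\ge\eps$,
\[
\lambda\big(f^t_s(\zeta)-f^t_s(o)\big)\to\Theta(\zeta,\bar\xi_s)+\Theta_2(\zeta,\bar\xi_s)\,\bar f^t_s .
\]
\end{lem}

\begin{proof}
The limits are continuous in $(s,t)$, so it is enough to consider sequences $t_K\to t$ and $s_K\to s$. We use the notation of the previous proof, with $g_v=F(\cdot,\xi_v)\one_{v\le t_K}$. By Lemma \ref{lem:key}, along a further subsequence, $f_v(\zeta)$ converges uniformly in $v$ and over bounded ages to a Lipschitz function $h(v)$. This function does not depend on $\zeta$, and $h(t)=0$.

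Suppose that $s<t$, and put $x=\bar\xi_s$. Then $\tilde g_{s_K+u/\lambda}(\zeta)\to F(\zeta,x)+\ell(\zeta)h(s)$, boundedly. By \eqref{muconv}, \eqref{rho} and Lemma \ref{lem:key}, the function $\rho^x$ is bounded, and for each $u\ge0$,
\[
\rho^x(\lambda s_K+u)\to c(s)/\phi(x),\qquad\text{where }c(s)=\bar F(x)+\psi(x)h(s).
\]
Dominated convergence in \eqref{rep} gives $\chi(\lambda s_K+u)\to c(s)$. Hence $H(\lambda s_K+u)-H(\lambda s_K)\to-c(s)u$.

Taking $s_K=s$ and $u=1$, and integrating in $s$, we get $h'=-c$ on $[0,t)$. Thus $h=\bar f^t$. Finally, we pass to the limit in \eqref{ren}, using the uniform integrability of $\tau$:
\[
\lambda\big(f_{s_K}(\zeta)-f_{s_K}(o)\big)\to\E^x_\zeta\int_0^\tau\big(F(\zeta_u,x)+\ell(\zeta_u)h(s)-c(s)\big)\,du=\Theta(\zeta,x)+\Theta_2(\zeta,x)h(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: the centering.} Let $\bar y_t=y_0\exp\int_0^t\psi(\bar\xi_s)ds$. By Lemma \ref{lem:lim},
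\[
\int_0^t\langle\nu_s,F(\cdot,\xi_s)\rangle\,ds=\langle\Y_0,f^t_0\rangle\to y_0\bar f^t_0=\int_0^t\bar y_s\bar F(\bar\xi_s)\,ds .
\]
So $z^K\to(\bar\xi,\bar y)$, and this limit solves the truncated ODE. It therefore equals $z$. It follows that $z^K\to z$ along the whole sequence, and that the truncation of \eqref{mf} is inactive for large $K$. The last two lemmas now hold with $\bar\xi=x$.

\emph{Step 2: a Volterra equation.} For a bounded function $g_s(\zeta)$, let $\mathcal M_t(g)$ be the compensated sum of the jumps of $\langle\Y_s,g_s\rangle$ caused by changes of status, births and deaths up to time $t$. Then
\begin{equation}\label{bracket}
K_2\,\E|\mathcal M_t(g)|^2\le C\,\E\int_0^t\big\langle\Y_s,\ \lambda\alpha^*|Dg_s|^2+|g_s|^2+|g_s(o)|^2\big\rangle\,ds .
\end{equation}
The function $f^t$ solves $\partial_sf+\lambda L_{\xi_s}f+\mathcal Bf=-F(\cdot,\xi_s)$ along characteristics, and $f^t_t=0$. Apply It\^o's formula to $\langle\Y_s,f^t_s\rangle$. On $\Omega_K$, this gives
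\[
\int_0^t\langle\Y_s-\nu_s,F(\cdot,\xi_s)\rangle\,ds=\int_0^t\big\langle\Y_s,(\alpha(\cdot,\Xi_s)-\alpha(\cdot,\xi_s))\,\lambda Df^t_s\big\rangle\,ds+\mathcal M_t(f^t).
\]
Let $U^K=\sqrt{K_2}(Z^K-z^K)$, and let $\alpha'_s$ be the average of $\partial_x\alpha$ between $\xi_s$ and $\Xi_s$. The martingale part of $\Xi$ has bracket $O(1/K_1)$, so it is negligible at this scale. Hence, uniformly in $t$,
\begin{equation}\label{volterra}
U^K_t=\int_0^tk^K(s,t)\,U^K_1(s)\,ds+\sqrt{K_2}\,\mathcal M_t(e_2+f^t)+o_\P(1),
\end{equation}
where $k^K(s,t)=be_1+\langle\Y_s,\alpha'_s(\lambda Df^t_s-e_1\one_S)\rangle$.

\emph{Step 3: the kernel.} By Lemma \ref{lem:key}, $|k^K(s,t)|\le C+C\langle\Y_s,\alpha^*W\rangle$. We claim that
\begin{equation}\label{kernel}
\sup_{t\le T}\int_0^t|k^K(s,t)-k(s,t)|\,ds\to0\quad\text{in probability},
\end{equation}
where $k(s,t)=be_1+y_s\big(\bar F'(x_s)+\psi'(x_s)\bar f^t_s\big)$.

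For every $n$, the integral of $\langle\Y_s,\alpha^*W\rangle$ over $[t-\eps,t]$ is at most $\eps Rn+\int_0^T\langle\Y_s,(\alpha^*W-n)^+\rangle ds$. By Lemma \ref{lem:occ}, the region $t-s\le\eps$ is thus negligible as $\eps\to0$. On the region $t-s\ge\eps$, Lemma \ref{lem:lim} and \eqref{poisson} show that
\[
\sup_{t-s\ge\eps}\big|\lambda Df^t_s(\zeta)-e_1\one_S-\Delta(\zeta,x_s)-\Delta_2(\zeta,x_s)\bar f^t_s\big|
\]
tends to $0$ for each $\zeta$, and this quantity is at most $CW(\zeta)$. Since $\upi(\alpha^*W)<\infty$, Lemma \ref{lem:occ} allows us to substitute this limit in $k^K$, and then to replace $\Y_s$ by $y_s\pi_{x_s}$ and $\alpha'_s$ by $\partial_x\alpha(\cdot,x_s)$. The last identity in \eqref{poisson} gives \eqref{kernel}.

\emph{Step 4: the noise.} Let $E_t=\sqrt{K_2}\,\mathcal M_t(f^t-\bar f^t)$. This process is not a martingale, and we control its supremum by interpolation. By Lemma \ref{lem:key} and the boundedness of $f^t$,
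\[
\lambda|Df^t_s|^2\le C\min(W,W^2/\lambda).
\]
So \eqref{bracket}, Lemmas \ref{lem:occ} and \ref{lem:lim}, and dominated convergence give $\sup_t\E|E_t|^2\to0$.

By Fubini's theorem, $E_t=\int_0^t\dot E_v\,dv$ with $\dot E_v=\sqrt{K_2}\,\mathcal M_v(\partial_vf^v-\partial_v\bar f^v)$. The functions $\partial_vf^v_s=Q_{s,v}F(\cdot,\xi_v)$ are bounded. Fix $(s,\zeta)$, and apply Lemma \ref{lem:key} to each coordinate of $F(\cdot,\xi_v)$ multiplied by a suitable sign depending on $v$. This yields
\[
\lambda\int_s^T|D\partial_vf^v_s(\zeta)|\,dv\le CW(\zeta).
\]
Hence $\E\int_0^T|\dot E_v|^2dv\le C+C\upi(\alpha^*W)$, by \eqref{bracket} and Lemma \ref{lem:occ}. Since $\sup_t|E_t|^2\le2\|E\|_{L^2(0,T)}\|\dot E\|_{L^2(0,T)}$, we conclude that $\E\sup_t|E_t|^2\to0$.

The remaining noise in \eqref{volterra} is $\int_0^t(e_2+\bar f^t_s)\,dm^K_s$, where $m^K=\sqrt{K_2}\,\mathcal M(1)$. The martingale $m^K$ has jumps of size $K_2^{-1/2}$. On $\Omega_K$ its bracket is $\int_0^t\langle\Y_s,\gamma+\beta\rangle ds$, which tends to $\int_0^t\sigma_2^2$. By the martingale central limit theorem \cite[Theorem VIII.3.22]{JS}, $m^K$ converges in law to $\int\sigma_2dw_2$. An integration by parts shows that the noise is a continuous function of $m^K$ for the uniform norm.

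\emph{Step 5: conclusion.} Gronwall's lemma in \eqref{volterra} shows that $\sup_t|U^K_t|$ is bounded in probability. So \eqref{kernel} allows us to replace $k^K$ by $k$. The solution of a linear Volterra equation depends continuously on its forcing term. Thus $U^K$ converges in law to the unique solution of
\[
U_t=\int_0^tk(s,t)U_1(s)\,ds+\int_0^t(e_2+\bar f^t_s)\,\sigma_2(s)\,dw_2(s).
\]
The solution of \eqref{sde} satisfies this equation. Indeed, variation of constants in its second coordinate and Fubini's theorem give
\[
\int_0^t\bar F(x_v)U_2(v)\,dv=\int_0^t\bar f^t_s\,\big(y_s\psi'(x_s)U_1(s)\,ds+\sigma_2(s)\,dw_2(s)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
From \eqref{Delta}, we get $|\Delta|+|\Theta|\le CW$ and $|\partial_x\Theta|\le C\widetilde W$ on $I$, where
\[
\widetilde W_r(a)=W_r(a)+\frac1{\up_r(a)}\int_a^\infty\alpha^*_rW_r\up_r .
\]
The function $\widetilde W$ is locally bounded, and $\widetilde W_r(a)\up_r(a)\to0$ as $a\to\infty$. Moreover
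\[
\upi(\widetilde W)=\sum_r\E\uT_r^2+\upi(a\,\alpha^*W)\le2\upi(\alpha^*W^2)<\infty .
\]

Apply It\^o's formula to $Z_t+\lambda^{-1}\langle\Y_t,\Theta(\cdot,\Xi_t)\rangle$. At each jump, we first move the predator and then update the prey density. By \eqref{poisson}, we obtain \eqref{expansion} on $\Omega_K$, with
\begin{gather*}
\mathcal R^K_t=\langle\Y_0,\Theta(\cdot,\Xi_0)\rangle-\langle\Y_t,\Theta(\cdot,\Xi_t)\rangle+\mathcal S_t-\mathcal V_t,\\
\mathcal S_t=\sum_{s\le t}\langle\Y_s,\Theta(\cdot,\Xi_s)-\Theta(\cdot,\Xi_{s-})\rangle,\qquad
\mathcal V_t=\frac1{K_2}\sum_{\text{predator deaths at }s\le t}\Theta(\zeta_i(s-),\Xi_s).
\end{gather*}
The last term of \eqref{expansion} is the compensated sum of the following jumps:
\begin{itemize}
\item $\Delta(\zeta,\Xi_{s-})/K_1$ when a predator in state $\zeta$ changes status;
\item $\pm e_1/K_1$ when a prey is born or dies naturally;
\item $\pm e_2/K_2$ when a predator is born or dies.
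\end{itemize}

i) On $\Omega_K$, the bracket of $B_1^K$ is $\int_0^t\big((\gamma_0+\beta_0)\Xi_s+\langle\Y_s,\alpha\Delta_1^2\rangle\big)ds$. The bracket of $B^K_2$ is $\int_0^t\langle\Y_s,\gamma+\beta\rangle ds+O_\P(1/\lambda)$, and the cross bracket is $O_\P(\lambda^{-1/2})$. Lemma \ref{lem:occ} gives the limits of these brackets. It also gives Lindeberg's condition, since $\upi(\alpha^*W^2\one_{\{W>n\}})\to0$ as $n\to\infty$.

To identify $\sigma_1$, write $\Delta_1=-\phi\, m_r$ with $m_r(a)=p_r(a)^{-1}\int_a^\infty p_r$. We have $(m_r^2p_r)'=\alpha_rm_r^2p_r-2m_rp_r$, and $m_r^2p_r\to0$ at infinity. Hence
\[
\int\alpha_rm_r^2p_r=\E T_r^2-(\E T_r)^2,\qquad\pi_x(\alpha\Delta_1^2)=\phi^3\,\Var(T_S+T_M).
\]
The martingale central limit theorem now proves i).

ii) The first term of $\mathcal R^K$ converges because $\Theta$ is continuous and the initial ages are bounded. For $t>0$, Lemma \ref{lem:occ} gives $\limsup_K\E\langle\Y_t,\widetilde W\one_{\{a>A\}}\rangle\le C\upi(\widetilde W\one_{\{a>A\}})$. Together with Theorem \ref{thm:lln}, this shows that the second term converges at time $t$. It converges in $L^1(0,T)$ by Lemma \ref{lem:occ}.

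The process $\Xi$ makes jumps of size $1/K_1$ at a rate at most $CK_1$, and $\Theta(o,\cdot)=0$. So the ages above $A$ contribute to $\mathcal S$ and $\mathcal V$ an expected total variation at most $C\upi(\widetilde W\one_{\{a>A\}})$. For the ages below $A$, the martingale parts of $\mathcal S$ and $\mathcal V$ have brackets $O(1/K_1)$ and $O(1/K_2)$. Up to $o_\P(1)$, the compensators are
\[
\int_0^t\langle\Y_s,\one_{\{a\le A\}}\partial_x\Theta\rangle\big(b\Xi_s-\langle\Y_s,\alpha\one_S\rangle\big)\,ds\qquad\text{and}\qquad\int_0^t\langle\Y_s,\one_{\{a\le A\}}\beta\Theta\rangle\,ds .
\]
All factors are bounded, and they converge by Lemma \ref{lem:occ}. Letting $A\to\infty$, we see that $\mathcal S-\mathcal V$ converges uniformly, in probability, to the integral in $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\widetilde U^K$ solve $\widetilde U^K_t=\int_0^tG'(z_s)\widetilde U^K_s\,ds+e_2B_2^K(t)$. It converges in law to $U$. Write $G(Z_s)-G(z_s)=\Gamma^K_s(Z_s-z_s)$, where the matrices $\Gamma^K$ converge to $G'(z)$ uniformly in probability. By \eqref{expansion}, the difference $d=Z-z-\lambda^{-1}\mathcal D-K_2^{-1/2}\widetilde U^K$ satisfies $d_t=\int_0^t\Gamma^K_sd_s\,ds+\eps^K_t$. The error $\eps^K$ is $o_\P(\lambda^{-1}+K_2^{-1/2})$, both at each $t>0$ and in $L^1(0,T)$. Gronwall's lemma gives the expansion, and the necessity of $K_1\gg K_2^{3/2}$ follows.

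Finally, differentiate $z^K_t+\lambda^{-1}\langle\nu_t,\Theta(\cdot,\xi_t)\rangle$ and use \eqref{poisson}. Since $\xi'$ and $\langle\nu_t,\widetilde W\rangle$ are bounded, we get $z^K_t-z^K_0-\int_0^tG(z^K_s)ds=O(1/\lambda)$, uniformly in $t$. Hence $\|z^K-z\|=O(1/\lambda+1/K_2)$. If $K_1\gg K_2^{3/2}$, we may therefore replace $z^K$ by $z$ in Theorem \ref{thm:clt}.
\end{proof}

\section{Examples and comments}\label{se:ex}

\subsection{Monotone rates and heavy tails}\label{se:tails}

Suppose that $\alpha_r(a,\cdot)$ is non-decreasing for all $a$, as is natural for searching, or non-increasing for all $a$. Then $\uT_r$ has the law of $T_r(x)$ at an endpoint of $I$. So Assumption \ref{A1}(b) says exactly that $T_r(x)<a_\infty$ and $\E T_r(x)<\infty$ for all $x$.

Assumption 3.2 of \cite{BC} implies $\int(1+\sup_I\alpha_r)\sqrt{\up_r}<\infty$. This gives $\uT_r<a_\infty$ and $\E\uT_r^2<\infty$, and hence Assumption \ref{A1}(b). Assumption \ref{A1}(a) holds whenever $\alpha$ is jointly continuous, a property used in the proofs of \cite{BC}.

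Regarding Assumption \ref{A3}, suppose that $\alpha^*_r$ is bounded and that $\alpha^*_r-C\ua_r$ has an integrable positive part for some $C$. For any real $q>1$, Hardy's inequality gives $\E W_r(\uT_r)^q\le C_q\E\uT_r^q$, and Jensen's inequality gives $W_r^q\up_r\le\E\uT_r^q$. Therefore
\[
\upi(\alpha^*W^q)\le C\sum_r\E\uT_r^q .
\]
The moment condition of Theorem \ref{thm:clt} then follows from any moment of order larger than $1$, and that of Theorem \ref{thm:exp} follows from a second moment.

For instance, take an exponential handling time and $\alpha_S(a,x)=k(x)/(1+a)$, with $k$ of class $C^1$. Theorems \ref{thm:lln}, \ref{thm:skor} and \ref{thm:clt} apply as soon as $k>1$, whereas \cite{BC} needs $k>2$.

\subsection{Moments at fixed density are not enough}

One might hope to replace Assumption \ref{A1}(b) by moment bounds on the variables $T_r(x)$ in all cases. This is false, because a moving prey density can carry a predator past the ages at which its search should end.

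\begin{prop}\label{prop:counter}
There is a model which satisfies Assumptions \ref{A1}(a) and \ref{A2}, with $p_r(a,x)\le e^{4-a}$ for all $r,a,x$, and for which $\Xi^K$ converges to a limit other than $x$.
\end{prop}

\begin{proof}
Take $T=\gamma_0=\alpha_M=1$ and $\beta_0=\gamma=\beta=0$. Let $\chi:\R\to[0,1]$ be continuous and $4$-periodic, equal to $0$ on $[0,1]$ and to $1$ on $[2,3]$. For integers $A_1=0$ and $A_{n+1}\ge A_n+4$, to be chosen, set
\[
\alpha_S(a,x)=\sum_{n\ge1}A_{n+1}\Big[\chi(A_{n+1}x)\one_{[1,2)}(a-A_n)+\big(1-\chi(A_{n+1}x)\big)\one_{[3,4)}(a-A_n)\Big].
\]
At fixed $x$, the $n$-th term has integral $A_{n+1}$, which gives $p_S(a,x)\le e^{4-a}$. Every search lasts at least one unit of age, so $0<\phi\le1$.

Let $K_2=10n$ and $\lambda=A_{n+1}$. Start with $K_1$ prey and with $n$ predators in state $o$. The ODE reads $x'=x-\phi(x)/10$, with $x_0=1$. Its right side is continuous and positive on $[1,\infty)$, so the solution is unique, and $x_1<e$. We show that $\Xi_t\to e^t$. For this we may project $\Xi$ on $[1/2,3]$ in the birth rate of the prey.

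Given the past, a new search reaches age $A_n$ with probability at least $e^{-2(A_2+\dots+A_n)}$. Consider the next four units of age. During this period there are at most $5n=K_2/2$ captures. Let $X$ be the number of prey at its start, and choose $0\le j<4K_2$ with $X+j\equiv K_2$ modulo $4K_2$. Prescribe $j$, $0$, $2K_2$ and $0$ births of prey in the four successive units. The birth rate per unit of age lies in $[K_2/2,3K_2]$, so the probability of this event has a positive lower bound depending only on $n$.

On this event, modulo $4$, the number $\lambda\Xi$ lies in $[1/2,1]$ during the second unit and in $[5/2,3]$ during the fourth. The search then meets a zero rate until age $A_{n+1}+1>\lambda T$. So each search outlasts the horizon with conditional probability at least some $c_n>0$, which depends only on $n$ and $A_1,\dots,A_n$.

Choose $A_{n+1}\ge n/c_n$. The mean number of captures is at most $n/c_n=o(K_1)$. Predation therefore disappears in the limit, and $\Xi_t\to e^t$.
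\end{proof}

\subsection{Influence of the variance of the times}

It was anticipated in \cite{BC} that the variance of the interaction times would appear in the fluctuations. By Theorem \ref{thm:clt}, it does not appear as such in the leading Gaussian term, which is driven by the births and deaths of the predators. It appears in two other places.

The first is the noise of the prey equation. If $K_1\gg K_2^2$, Theorem \ref{thm:exp} shows that
\[
\sqrt{K_1}\Big(\Xi_t-\Xi_0-\int_0^t\big(b\Xi_s-Y_s\phi(\Xi_s)\big)\,ds\Big)
\]
converges to $\int_0^t\sigma_1dw_1$, in the sense of finite dimensional distributions. The term $\phi^3\Var(T_S+T_M)$ in $\sigma_1^2$ is the usual variance rate of a renewal process, used at fixed density in \cite{BBC}.

The second is the bias. If all predators start in state $o$, the prey coordinate of $\mathcal D_{0+}$ equals
\[
\frac{y_0}2\Big(1-\phi(x_0)^2\,\Var\big(T_S(x_0)+T_M(x_0)\big)\Big).
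\]
This is non-zero for exponential times, so the threshold $K_1\gg K_2^{3/2}$ of Corollary \ref{cor} is sharp already in the Markov case.

\subsection{Discussion}

Theorems \ref{thm:lln} and \ref{thm:skor} allow unbounded rates, as \cite{BC} does. The results of Section \ref{se:fl} are proved for bounded rates only, which excludes times with bounded support. We do not know whether this restriction is needed. When the variance is infinite, Theorem \ref{thm:clt} identifies the random part of $Z^K-z$, but we have not determined the size of the deterministic part $z^K-z$.

\end{document}
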